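\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}

\begin{document}

\title[A Short Proof of the Companionability Characterization]{A Short Proof of the Companionability Characterization for Dense Subgroups in O-minimal Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03C10; Secondary 03C64}

\begin{abstract}
Block Gorman proved that the expansion of a complete, model complete o-minimal theory by a dense, codense, divisible subgroup of a definable ordered group has a model companion exactly when each definable family of local endomorphisms of that group has finitely many germs. This paper gives a short, self-contained proof. To a definable set we attach the space of rational linear forms that take finitely many values on it. A single induction shows that, under the condition on germs, only finitely many such spaces occur in a definable family. The model companion then says that every definable set not covered by finitely many rational hyperplanes has a point with all coordinates in the subgroup.

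\smallskip
\noindent\textbf{Keywords.} o-minimality, model companion, generic subgroup, local endomorphism
\end{abstract}

\maketitle

%----------------------------
\section{Introduction}
%----------------------------

Chatzidakis and Pillay \cite{CP98} showed that a model complete theory that eliminates $\exists^\infty$ has a model companion after a new unary predicate is added to its language. If the predicate is required to name a subgroup, a model companion may fail to exist. For o-minimal theories, Block Gorman \cite{BG23} determined exactly when it does. The purpose of this paper is to give a simpler proof of that characterization.

Let $T$ be a complete, model complete, o-minimal theory in a language $\calL$. Let $D$ be a $\emptyset$-definable open interval, possibly unbounded, with a $\emptyset$-definable operation that makes $(D,<)$ an ordered divisible abelian group. We write this operation as $+$ and its identity as $0$. The theory $T_\calG$, in the language $\calL_\calG=\calL\cup\{\calG\}$, consists of $T$ and axioms saying that $\calG$ is a divisible subgroup of $D$ that is dense and codense in $D$. This is the setting of \cite{BG23}, except that we will not need a group structure on the whole universe.

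The characterization is most concrete for the multiplicative group of a real closed field. In an o-minimal expansion $\calM$ of such a field, a \emph{partial exponential function} is a definable differentiable $E\colon(-\epsilon,\epsilon)\to M_{>0}$, where $\epsilon>0$, that satisfies $E'=E$.

\begin{theoremA}[Block Gorman; Theorem \ref{mult dichotomy}]\label{mult}
Suppose that $T$ extends the theory of real closed fields and $D$ is the multiplicative group of positive elements. Then $T_\calG$ has a model companion if and only if no model of $T$ defines a partial exponential function.
\end{theoremA}

For the general statement, let $e\in D$ be positive. A function $f$ with values in $D$ is \emph{additive on} $I=[-e,e]$ if it is defined on $I$ and $f(s+t)=f(s)+f(t)$ whenever $s,t,s+t\in I$. It is a \emph{local endomorphism} if it is additive on some such interval. The following is the main theorem of \cite{BG23}, where it is credited as a conjecture to Walsberg.

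\begin{theoremA}[Block Gorman; Theorem \ref{gen dichotomy}]\label{main}
The theory $T_\calG$ has a model companion if and only if, in models of $T$, every definable family of local endomorphisms has finitely many germs at $0$.
\end{theoremA}

For the negative direction, we define a countably infinite set in a saturated existentially closed model. For the positive direction, we study the space $V(X)$ of rational linear forms with finite image on a definable set $X\subseteq D^n$. If $X$ is a cell, then the slices of $X-X$ are definably connected and involve one coordinate fewer. A form that is constant on each slice induces a local endomorphism, and it lies in $V(X)$ exactly when that endomorphism has zero germ. This lets us pass, by induction on $n$, from finitely many germs to finitely many spaces $V(X)$.

The rest of this section reviews earlier work, fixes notation, and describes the existentially closed models of $T_\calG$. Section \ref{general} proves Theorem \ref{main}, beginning with the negative direction. Section \ref{ex} applies it to fields and deduces Theorem \ref{mult}.

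\subsection{Background}

D'Elb\'ee \cite{E21} gave a general sufficient condition for the expansion of a theory by a predicate for a reduct to have a model companion. For vector spaces, its main hypothesis $(H_4)$ asks that the existence of a linearly independent solution to a formula, in some elementary extension, be a definable condition on the parameters. The same paper shows that a field of characteristic zero with a predicate for an additive subgroup has no model companion, by considering the multiplicative stabilizer of the subgroup. More recently, Chini \cite{Ch26a,Ch26b} has worked with $(H_4)$ in the study of generic endomorphisms, drawing on \cite{BG23} for o-minimal examples.

The positive direction in \cite{BG23} verifies $(H_4)$ and applies d'Elb\'ee's theorem. The verification first develops maps that are endomorphic in each coordinate, together with their matrix representations. It then bounds the number of definable hyperplanes containing a curve from a given family \cite[Lemma 2.5]{BG23}. This is done by reparametrizing the curve by each coordinate in turn, taking differences, and separating cases according to which differences are constant. A second induction passes from curves to maps in several variables, and a further analysis of cells gives $(H_4)$ for a two-sorted reduct.

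The idea of taking differences and inducting on the number of coordinates comes from that proof. What is new here is to run the induction on the subspace $V(X)$, for cells of any dimension, using all the differences at once. Lemmas \ref{finite} and \ref{definable} then replace all of the steps just listed.

The other two parts of our proof are shortened forms of known arguments. Lemma \ref{ec} is a variant of d'Elb\'ee's description of existentially closed models, with the negative conditions handled in the quotient by the subgroup. That density need not be imposed in advance is also noted in \cite{Ch26a}. Theorem \ref{negative} uses the stabilizer idea of \cite{E21} and \cite[Theorem 2.4]{BG23}, but compares two endomorphisms directly, so it avoids building a family that contains the maps $x\mapsto qx$. No result of these papers is assumed below.

\subsection*{Notation}

Throughout, $\calM\models T$, and ``definable'' means $\calL$-definable with parameters. For a definable set $X$ and $\calN\succcurlyeq\calM$, we write $X(\calN)$ for the set defined in $\calN$ by the same formula. We regard $D$ as a $\Q$-vector space. For $q\in\Q^n$ and $x\in D^n$, put $q\cdot x=q_1x_1+\dots+q_nx_n$. We identify $q$ with the map $x\mapsto q\cdot x$, which is $\emptyset$-definable and continuous. A \emph{hyperplane} is a set $\{x\in D^n: q\cdot x=c\}$ with $q\in\Q^n\setminus\{0\}$ and $c\in D$. Hyperplanes are closed in $D^n$.

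\subsection{Preliminaries}

The proof of Theorem \ref{main} relies on three textbook facts.
\begin{itemize}
\item Every definable set is a finite union of cells, the nonempty fibers of a cell in $M^{m+n}$ over points of $M^m$ are cells, and cells are definably connected \cite[Chapter 3]{vdD98}. In particular, a continuous definable function on a cell is constant if it is locally constant or has finite image.
\item A theory whose models are closed under unions of chains has a model companion if and only if its existentially closed models form an elementary class. The model companion is then the theory of that class \cite[Section 3.5]{CK90}. This applies to $T_\calG$, because chains of models of $T$ are elementary.
\item The theory of nonzero $\Q$-vector spaces is model complete \cite[Section 3.1]{M02}.
\end{itemize}

\begin{defn}
A definable set $X\subseteq D^n$ is \emph{free} if it is not contained in a finite union of hyperplanes. A \emph{pair} is an $\calL_\calG$-structure $(\calM,G)$ in which $\calM\models T$ and $G$ is a proper $\Q$-subspace of $D$. The pair is \emph{rich} if, for every $n\geq1$, every free subset of $D^n$ meets $G^n$.
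\end{defn}

Whether a set is free does not change in an elementary extension. By compactness, $X$ is free if and only if, for some $\calN\succcurlyeq\calM$, there is a point of $X(\calN)$ whose coordinates are $\Q$-linearly independent over $D(\calM)$. Translates of free sets are free, so in a rich pair a free subset of $D^n$ meets every coset of $G^n$.

\begin{lem}\label{ec}
The existentially closed models of $T_\calG$ are exactly the rich pairs, and rich pairs exist.
\end{lem}

\begin{proof}
Every model of $T_\calG$ is a pair. Conversely, a rich pair is a model of $T_\calG$: intervals are free, so every coset of the proper subspace $G$ is dense.

Next, every pair $(\calM,G)$, for instance $(\calM,\{0\})$, extends to a rich pair. Given a free $X\subseteq D^n$, take $a\in X(\calN)$ linearly independent over $D(\calM)$, and put $H=G+\Q a_1+\dots+\Q a_n$. Then $H\cap M=G$, so $(\calN,H)$ is a pair extending $(\calM,G)$, and $X(\calN)$ meets $H^n$. Treat all free sets defined over $M$ in turn, taking unions at limit stages, and repeat the whole process $\omega$ times. The union is rich. Since $T$ is model complete, ``$X$ meets $\calG^n$'' is an existential statement. Hence existentially closed models of $T_\calG$ are rich.

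Finally, let $(\calM,G)$ be rich and let $(\calN,H)$ be a pair extending it, so that $\calM\preccurlyeq\calN$. In an existential $\calL_\calG(M)$-sentence, name each term to which $\calG$ is applied by a new variable, split into cases according to which of these variables lie in $D$, and absorb all other quantifiers into an $\calL$-formula. This reduces existential closedness to the following assertion: if $X\subseteq D^n$ is definable over $M$ and $a\in X(\calN)$, then some $a'\in X(\calM)$ satisfies $a'_i\in G\Leftrightarrow a_i\in H$ for all $i$.

Write $a=Au+c$, where $u\in D(\calN)^k$ is linearly independent over $D(\calM)$, the matrix $A$ is rational, and $c\in D(\calM)^n$. If $k=0$, take $a'=a$. Otherwise $Y=\{y\in D^k:Ay+c\in X\}$ is free, since $u\in Y(\calN)$. The embedding $D(\calM)/G\to D(\calN)/H$ of nonzero $\Q$-vector spaces is elementary, so there is $v\in D(\calM)^k$ such that
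\[
(Av+c)_i\in G\iff (Au+c)_i\in H\qquad\text{for all }i.
\]
By richness there is $y\in Y\cap(v+G^k)$, and $a'=Ay+c$ is as required.
\end{proof}

%----------------------------
\section{The Model Companion for a General Group}\label{general}
%----------------------------

\subsection{The case that some definable family of local endomorphisms has infinitely many germs}

We use the name given to this situation in \cite{BG23}.

\begin{defn}
The theory $T$ has \emph{UEP}, the uniform endomorphisms property, if some definable family of local endomorphisms has infinitely many germs at $0$.
\end{defn}

This does not depend on the model of $T$. Indeed, for an $\calL$-formula $\psi(s,t,y)$, the tuples $b$ for which $\psi(s,t,b)$ defines the graph of a local endomorphism form a $\emptyset$-definable set, and for each $k$ there is a sentence saying that these endomorphisms have at least $k$ germs.

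\begin{lem}\label{rigid}
Let $h\colon I=[-e,e]\to D$ be definable and additive. If $h(e)=0$, then $h=0$. If $h(e)\neq0$, then $h$ is finite-to-one.
\end{lem}

\begin{proof}
Suppose that $h$ has an infinite fiber. By o-minimality $h$ is constant on an interval. By additivity it vanishes near $0$, and so it is locally constant on $I$. As $I$ is definably connected, $h=0$. This proves the second statement. It also proves the first, since $h(e)=0$ implies $h(e/k)=0$ for all integers $k\geq1$.
\end{proof}

\begin{thm}\label{negative}
If $T$ has UEP, then $T_\calG$ has no model companion.
\end{thm}

\begin{proof}
Otherwise, Lemma \ref{ec} gives an $\aleph_1$-saturated rich pair $(\calM,G)$. From a family witnessing UEP, take an infinite sequence of members with distinct germs. By saturation they are all additive on one interval $I=[-e,e]$. Restricting to $I$ all members that are additive on $I$, we obtain an infinite definable family $\calF$ of additive maps $I\to D$.

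By Lemma \ref{rigid}, distinct members of $\calF$ differ at $e$, so $\{f(e):f\in\calF\}$ contains an interval. Let $\calH=\{f_1-f_2:f_1,f_2\in\calF\}$. Then $\{h(e):h\in\calH\}$ contains $[0,c]$ for some $c>0$. Fix $g\in\calH$ with $g(e)=c$, and consider the $\calL_\calG$-definable set
\[
S=\bigl\{h(e): h\in\calH\text{ and }\forall t\in I\,\bigl(g(t)\in G\to h(t)\in G\bigr)\bigr\}.
\]
If $h\in\calH$ and $h(e)=rc$ with $r\in\Q$, then $h=rg$ by Lemma \ref{rigid}, so $h(e)\in S$. Thus $S$ is infinite.

Now suppose that $h\in\calH$ and $h(e)\notin\Q c$. Each nontrivial rational combination of $g$ and $h$ is nonzero at $e$, hence finite-to-one. A hyperplane therefore contains $(g(t),h(t))$ for only finitely many $t$, and so the curve $\{(g(t),h(t)):t\in I\}$ is free. By richness it meets $G\times(d+G)$, where $d\in D\setminus G$. Thus $h$ fails the condition in the definition of $S$.

It follows that $S\subseteq\Q c$. So $S$ is countably infinite, which contradicts $\aleph_1$-saturation.
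\end{proof}

\subsection{The case that every definable family of local endomorphisms has finitely many germs}

By Lemma \ref{ec}, it suffices in this case to show that freeness is a definable condition on parameters. For a definable set $X\subseteq D^n$, let
\[
V(X)=\{q\in\Q^n: q\text{ takes finitely many values on }X\}.
\]
This is a subspace of $\Q^n$, and $V(X\cup Y)=V(X)\cap V(Y)$.

\begin{lem}\label{finite}
Suppose that $T$ does not have UEP. If $(X_b)_{b\in B}$ is a definable family of subsets of $D^n$, then $\{V(X_b):b\in B\}$ is finite.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Since $V(\{s\}\times Z)=\Q\times V(Z)$, the induction hypothesis gives the lemma for families of sets on each of which the first coordinate is constant. Decomposing $\{(b,x):x\in X_b\}$ into cells, we may therefore assume that each $X_b$ is a cell whose projection to the first coordinate is an open interval $I_b$.

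For $s\in I_b-I_b$, let
\[
P_{b,s}=\{(x,x')\in X_b\times X_b: x'_1=x_1+s\},\qquad
\Delta_{b,s}=\{x'-x:(x,x')\in P_{b,s}\}.
\]
The set $P_{b,s}$ is a cell. Indeed, $x$ ranges over the part of $X_b$ above the interval $I_b\cap(I_b-s)$, the coordinate $x'_1$ is a continuous function of $x$, and $x'_2,\dots,x'_n$ are subject to the successive conditions that define the cell $X_b$. Hence every $q\in V(\Delta_{b,s})$ is constant on $\Delta_{b,s}$.

The first coordinate is constant on $\Delta_{b,s}$, so only finitely many spaces $V(\Delta_{b,s})$ occur as $b$ and $s$ vary. Consequently only finitely many spaces
\[
W_b=\bigcap_{s\in I_b-I_b}V(\Delta_{b,s})
\]
occur. It is enough to fix one of them, $W$, and to consider only those $b$ with $W_b=W$.

For $q\in W$, let $h_{q,b}(s)$ be the value of $q$ on $\Delta_{b,s}$. That is,
\begin{equation}\label{difference}
q\cdot x'-q\cdot x=h_{q,b}(x'_1-x_1)\qquad\text{for all }x,x'\in X_b.
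\end{equation}
Fix $r\in I_b$. For all sufficiently small $s$ and $t$, there are points of $X_b$ above $r$, $r+s$ and $r+s+t$, and \eqref{difference} gives $h_{q,b}(s+t)=h_{q,b}(s)+h_{q,b}(t)$. So $h_{q,b}$ is a local endomorphism. Let $\lambda_b(q)$ be its germ at $0$. By \eqref{difference}, $\lambda_b$ is a $\Q$-linear map on $W$.

We claim that $V(X_b)=\ker\lambda_b$. If $q\in V(X_b)$, then $q$ is constant on the cell $X_b$ and vanishes on every $\Delta_{b,s}$, so $q\in W$ and $h_{q,b}=0$. Conversely, if $\lambda_b(q)=0$, then \eqref{difference} shows that $q$ is locally constant on $X_b$, and hence constant.

For fixed $q\in W$, the graph of $h_{q,b}$ is $\{(x'_1-x_1,\ q\cdot x'-q\cdot x):x,x'\in X_b\}$, which is defined uniformly in $b$. The maps $h_{q,b}$ thus belong to one definable family of local endomorphisms. As $T$ does not have UEP, $\lambda_b(q)$ takes finitely many values as $b$ varies. Applying this to each $q$ in a basis of $W$, we see that there are finitely many maps $\lambda_b$, and so finitely many kernels.
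\end{proof}

The next lemma is condition $(H_4)$ of \cite{E21} for the vector space $D$.

\begin{lem}\label{definable}
Suppose that $T$ does not have UEP. Let $\varphi(x,y)$ be an $\calL$-formula that implies $x\in D^n$, and let $X_b$ be the set defined by $\varphi(x,b)$. There is an $\calL$-formula $\theta_\varphi(y)$ such that, in every model of $T$, the set $X_b$ is free if and only if $\theta_\varphi(b)$ holds.
\end{lem}

\begin{proof}
For $q\in\Q^n$, let $X_b^q$ be the set of $x\in X_b$ such that $q$ is constant on $X_b\cap U$ for some open box $U\ni x$. This set is definable uniformly in $b$. The form $q$ is locally constant on it, and so takes finitely many values on it by cell decomposition.

In one model of $T$, apply Lemma \ref{finite} to the family of all sets $X_b\cap U$ with $U$ an open box. Choose a nonzero vector from each nonzero space $V(X_b\cap U)$ that occurs. This gives a finite set $F\subseteq\Q^n\setminus\{0\}$. Put $Z_b=\bigcup_{p\in F}X_b^p$. Then
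\begin{equation}\label{uniform}
X_b^q\subseteq Z_b\qquad\text{for all }b\text{ and all }q\neq0.
\end{equation}
Indeed, if $q\neq 0$ is constant on $X_b\cap U$, then some $p\in F$ takes finitely many values on $X_b\cap U$, and by continuity $p$ is locally constant there. For each $q$, statement \eqref{uniform} is an $\calL$-sentence, so it holds in every model of $T$.

Let $\theta_\varphi(b)$ say that $Z_b$ is not dense in $X_b$. The set $Z_b$ lies in a finite union of hyperplanes, and such a union is closed. So if $Z_b$ is dense in $X_b$, then $X_b$ is not free.

Conversely, suppose that $X_b$ is not free, and let $U$ be an open box meeting $X_b$. Cover $X_b\cap U$ by hyperplanes $H_1,\dots,H_k$ with $k$ minimal. Some $x\in X_b\cap U$ lies outside the closed set $H_2\cup\dots\cup H_k$. Near $x$, the set $X_b$ is contained in $H_1$, so $x\in Z_b$ by \eqref{uniform}. Hence $Z_b$ is dense in $X_b$.
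\end{proof}

\begin{thm}[Theorem \ref{main}]\label{gen dichotomy}
If $T$ does not have UEP, then $T_\calG$ has a model companion. It is axiomatized by $T_\calG$ together with the sentences
\[
\forall y\,\Bigl(\theta_\varphi(y)\to\exists x\,\bigl(\varphi(x,y)\wedge \calG(x_1)\wedge\dots\wedge\calG(x_n)\bigr)\Bigr),
\]
for all $n\geq1$ and all $\calL$-formulas $\varphi(x,y)$ that imply $x\in D^n$. If $T$ has UEP, then $T_\calG$ has no model companion.
\end{thm}

\begin{proof}
If $T$ does not have UEP, then by Lemma \ref{definable} the models of these axioms are the rich pairs. By Lemma \ref{ec}, these are the existentially closed models of $T_\calG$. The last statement is Theorem \ref{negative}.
\end{proof}

\begin{rmk}
The axioms in \cite{E21} and \cite[Theorem 2.10]{BG23} have a longer form. They split $x$ as $x^0x^1$ and ask for a point of the free set $X$ such that $x^0$ lies in $G$, while finitely many expressions $q\cdot x+c$, each involving $x^1$ nontrivially, lie outside $G$. Our axioms are the case where $x^1$ is empty, and they imply the general case. To see this, take $a=a^0a^1\in X(\calN)$ linearly independent over $D(\calM)$, and let $H$ be spanned by $G$ and $a^0$. Then $a$ is such a point in the pair $(\calN,H)$, and the proof of Lemma \ref{ec} shows that a rich pair $(\calM,G)$ is existentially closed in $(\calN,H)$.
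\end{rmk}

%----------------------------
\section{Examples}\label{ex}
%----------------------------

In this section $T$ extends the theory of real closed fields, and $+$, $\cdot$, $0$, $1$ have their meaning in the field. We use that definable unary functions are differentiable at all but finitely many points, and that the mean value theorem holds for definable functions \cite[Chapter 7]{vdD98}.

\subsection{The case that $D$ is the additive group of the field}

The maps $x\mapsto rx$, for $r\in M$, witness UEP. So $T_\calG$ has no model companion, as noted in \cite{BG23}; compare \cite{E21}.

\subsection{The case that $D$ is the multiplicative group of positive elements}

As in \cite[Theorem 3.3]{BG23}, we index local endomorphisms by their derivatives at $1$.

\begin{thm}[Theorem \ref{mult}]\label{mult dichotomy}
For $D=(M_{>0},\cdot)$, the theory $T_\calG$ has a model companion if and only if no model of $T$ defines a partial exponential function.
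\end{thm}

\begin{proof}
By Theorem \ref{gen dichotomy}, we must show that $T$ has UEP if and only if some model defines a partial exponential function.

Let $E$ be such a function, scaled so that $E(0)=1$. For small $s$, the function $t\mapsto E(s+t)/E(t)$ has derivative zero, so $E(s+t)=E(s)E(t)$ for small $s$ and $t$. Also $E$ is continuous and strictly increasing. Hence the maps $x\mapsto E(rE^{-1}(x))$, for $0<r<1$, are local endomorphisms with distinct germs at $1$.

Conversely, suppose that $T$ has UEP, and let $\calM$ be $\aleph_1$-saturated. As in the proof of Theorem \ref{negative}, there are $e>1$ and an infinite definable family $\calF$ of multiplicative maps on $I=[e^{-1},e]$. A definable multiplicative map $f\colon I\to D$ is differentiable at some interior point, hence at all of them, and it satisfies $xf'(x)=f'(1)f(x)$. If $f'(1)=0$, then $f$ is constant on the interior of $I$, so $f=1$ by Lemma \ref{rigid}. Thus $f\mapsto f'(1)$ is an injective homomorphism from the group of these maps to $(M,+)$.

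It follows that $\{f'(1):f\in\calF\}$ contains an interval. So there is $\delta>0$ such that each $r\in(-\delta,\delta)$ equals $f_r'(1)$ for a unique map $f_r$ that is a quotient of two members of $\calF$. The definable function $E(r)=f_r(e)$ satisfies $E(r+s)=E(r)E(s)$ whenever $r,s,r+s\in(-\delta,\delta)$, and it is injective by Lemma \ref{rigid}. It is differentiable somewhere, hence everywhere, with $E'=E'(0)E$. Since $E$ is not constant, $E'(0)\neq0$, and $t\mapsto E(t/E'(0))$ is a partial exponential function.
\end{proof}

\end{document}
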